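\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cl}{\operatorname{cl}}

\title[Tangles and one-sided embeddings]{Tangles and the embedding problem for one-sided subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when a one-sided subshift embeds into the one-sided full $N$-shift. To the evident bounds on preimages and periodic points we add a third necessary condition, which forbids certain closed sets of pairs that we call proper tangles. We prove that the three conditions are sufficient for a shift of finite type whose points have at most $N-c$ preimages, where $c$ depends only on the number of vertices of its graph. They are also sufficient for any subshift that has a full $M$-shift as a direct factor and fewer than $(1-1/M)N$ preimages per point, and for any subshift with no tangle at all. No assumption on entropy is made. In particular, we determine the smallest alphabet over which a one-sided shift of finite type can be written, up to the additive constant $c$.
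\end{abstract}

\maketitle

\section{Introduction}

Write $q_n(X)$ for the number of points of least period $n$ in a subshift $X$. For two-sided subshifts, embeddings into a mixing shift of finite type (SFT) are governed by the following result.

\begin{thm}[Krieger \cite{Kr1}]
If $Y$ is a two-sided mixing SFT and $h(Z)<h(Y)$, then the subshift $Z$ embeds into $Y$ exactly when $q_n(Z)\le q_n(Y)$ for every $n$.
\end{thm}

There are two well-known ways to leave the range of this theorem. The first is to let the target be sofic. After partial results of Boyle \cite{B1} and Thomsen \cite{T}, MacDonald \cite{M} characterized the subshifts that embed through a given mixing cover. Marcus, Meyerovitch, Thomsen and Wu \cite{MMTW} extended this to irreducible covers, and to embeddings through an unspecified cover. See also \cite{Kr2,MMW}.

The second way is to pass to one-sided shifts, and it is the subject of this paper. In the coding language of \cite{M,MMTW}, a one-sided embedding is a zero-error code in which neither the encoder nor the decoder looks ahead. Conjugacy of one-sided SFTs was settled by Williams \cite{W}, but we know of no published characterization of the one-sided SFTs that embed into a given full shift. See \cite{BFK} and \cite[Section 20]{B2} for this problem.

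From now on all subshifts are one-sided and non-empty. Let $\Sigma_N$ be the full $N$-shift, and let $\Delta(Z)$ be the largest number of $\sigma$-preimages of a point of $Z$. If $Z$ embeds into $\Sigma_N$, then
\begin{itemize}
\item[(D)] $\Delta(Z)\le N$, and
\item[(P)] $q_n(Z)\le q_n(\Sigma_N)$ for all $n$.
\end{itemize}
These conditions do not suffice, even when $h(Z)<\log N$ (Example \ref{ex}). The reason is the pigeonhole principle. If two points have more than $N$ preimages between them, an embedding must give the same new symbol to a preimage of each, and it may be possible to repeat this forever.

\begin{defn}\label{tangle}
Assume (D). An \emph{$N$-tangle} in $Z$ is a non-empty closed set $B\subseteq Z\times Z$ such that for every $(x,x')\in B$ there are sets $S\subseteq\sigma^{-1}(x)$ and $S'\subseteq\sigma^{-1}(x')$ with
\[
S\times S'\subseteq B\qquad\text{and}\qquad \#S+\#S'>N .
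\]
The tangle is \emph{proper} if it is disjoint from the diagonal.
\end{defn}

We show in Proposition \ref{nec} that an embedding into $\Sigma_N$ also requires that
\begin{itemize}
\item[(T)] $Z$ has no proper $N$-tangle.
\end{itemize}
For an SFT this can be tested by a sequence of bipartite matching problems. Our main result is the following converse. Put $c(r)=(r^2+1)!+1$.

\begin{thm}\label{main}
Let $Z$ be a subshift with $\Delta(Z)\le N$, and assume one of the following.
\begin{itemize}
\item[(a)] $Z$ is the edge shift of a graph with $r$ vertices, and $\Delta(Z)\le N-c(r)$.
\item[(b)] $Z=Z'\times\Sigma_M$ for some subshift $Z'$ and some $M\ge2$, and $\Delta(Z)<(1-1/M)N$.
\item[(c)] $Z$ has no $N$-tangle, proper or not.
\end{itemize}
Then $Z$ embeds into $\Sigma_N$ if and only if \textup{(P)} and \textup{(T)} hold.
\end{thm}

In Krieger's theorem the strict entropy inequality leaves room to write markers. Hypothesis (c) plays that role here, and it is exactly the room needed for a second copy.

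\begin{cor}\label{two}
Let $Z$ be any subshift. Two disjoint copies of $Z$ embed into $\Sigma_N$ if and only if $\Delta(Z)\le N$, $Z$ has no $N$-tangle, and $2q_n(Z)\le q_n(\Sigma_N)$ for all $n$.
\end{cor}

Cases (a) and (b) reach subshifts that leave no such room. If every point has more than $N/2$ preimages, then $Z\times Z$ is a tangle. Any two ways of encoding then have an output in common, so the encoder cannot write a marker at all. These cases give a nearly complete answer to the question of how many symbols a subshift needs. Let $e(Z)$ be the least $N$ such that $Z$ embeds into $\Sigma_N$, and let $e_0(Z)$ be the least $N$ satisfying (D), (P) and (T).

\begin{cor}\label{alphabet}
If $Z$ is the edge shift of a graph with $r$ vertices and $e_0=e_0(Z)$, then
\[
e_0\le e(Z)\le\max\{e_0,\ \Delta(Z)+c(r)\}\le e_0+c(r),
\]
and also $e(Z)\le e_0+\lceil 2\sqrt{re_0}\,\rceil+2r$.
\end{cor}

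The paper does not settle the whole problem. We do not know whether (D), (P) and (T) are always sufficient, and we treat only full shifts as targets. Case (a) says something only for large alphabets, whereas (b) and (c) apply to small ones too.

Section \ref{sec:tangles} turns the absence of tangles into a supply of edge labelings. Section \ref{sec:escape} proves case (c). Section \ref{sec:clock} contains the main construction, from which the remaining statements are derived in Section \ref{sec:split}. The marker lemma and the separate treatment of long periodic stretches are due to Krieger \cite{Kr1}. The alarms of Section \ref{sec:escape} play the part of the stamps in \cite{M}. Merging states two at a time, as in Lemma \ref{sync}, is the standard argument for synchronizing automata \cite{C}.

\section{Notation, terminology, and background}

We follow \cite{LM}, except that one-sided sequences are written backwards, so that time runs from left to right. A point is a sequence $x=(x_t)_{t\le0}$, the shift deletes $x_0$, and a preimage of $x$ is obtained by appending a symbol. A subshift is a closed set $Z$ with $\sigma(Z)\subseteq Z$. A \emph{left ray} is a set of times $(-\infty,t_0]$. We put $[N]=\{1,\dots,N\}$.

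Graphs are finite and directed, and every vertex has an incoming edge. The edge shift $X_G$ consists of the left-infinite paths in $G$, so $\Delta(X_G)$ is the largest out-degree. The vertex set is $V$, and $r=\#V$. We write $a(v,U)$ for the number of edges from $v$ into $U\subseteq V$, and $v_t(x)$ for the terminal vertex of $x_t$.

A \emph{labeling at $v$} is an injective map from the edges leaving $v$ into $[N]$. Our codes $\phi:Z\to\Sigma_N$ are defined on subshifts $Z\subseteq X_G$ as follows. At \emph{step $t$} we choose a labeling at $v_{t-1}(x)$, by a fixed rule that reads a bounded number of the edges preceding $x_t$, and $\phi(x)_t$ is the label of $x_t$. Since labelings are injective, induction on $t$ gives
\begin{equation}\label{ray}
\text{if $\phi(x)=\phi(x')$ and $x,x'$ agree on a left ray, then $x=x'$.}
\end{equation}
Each construction starts from a fixed \emph{default labeling} $\lambda_v$ at every vertex $v$.

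A word with periods $p$ and $q$ and length at least $p+q$ has period $\gcd(p,q)$ \cite{FW}. This has three consequences.
\begin{itemize}
\item[(F1)] Two points with periods $\le P$ that agree in their last $2P$ symbols are equal.
\item[(F2)] Let a word of length $\ge2P$ have a period $p\le P$, and append a symbol different from the one $p$ places earlier. Then the last $2P+1$ symbols have no period $\le P$.
\item[(F3)] If every subword of length $2P+3$ of a point has a period $\le P$, then so does the point.
\end{itemize}

\begin{lemma}\label{markers}
Given a finite alphabet and $P\ge1$, there are $K\ge2P+3$ and a set $F$ of words of length $K$ with the following properties. Call $t$ a \emph{marker} of $z$ if $z_{(t-K,t]}\in F$.
\begin{itemize}
\item[(M1)] Distinct markers are more than $P$ apart.
\item[(M2)] If $z_{(s-2P-3,s]}$ has no period $\le P$ and $s+K\le0$, then there is a marker in $(s,s+K]$.
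\item[(M3)] If $z_{(t-K-P,t]}$ has a period $\le P$, then $t$ is not a marker.
\item[(M4)] Either $z$ has arbitrarily early markers, or it has a period $\le P$ on a left ray.
\end{itemize}
\end{lemma}

\begin{proof}
Krieger's marker lemma \cite[Lemma 10.1.8]{LM} gives a clopen subset $F_0$ of the two-sided full shift such that $F_0,\sigma F_0,\dots,\sigma^PF_0$ are disjoint, and $z_{[-P-1,P+1]}$ has a period $\le P$ whenever $\sigma^iz\notin F_0$ for all $|i|\le P$. Let $F_0$ depend only on the coordinates $[-d,d]$, where $d\ge 2P+2$. Take for $F$ the words of length $K=2d+1$ that define $F_0$. This delays each marker by $d$ and gives (M1) and (M2). Then (M3) follows from (M1), and (M4) from (M2) and (F3).
\end{proof}

We end with the device used for periodic points. Let $\Gamma$ be a $\sigma$-invariant set of points of $Z\subseteq X_G$ with periods $\le P$. The \emph{age} $\alpha_t(x)\in\{0,1,\dots,\infty\}$ is the largest $\ell$ such that $x_{(t-\ell,t]}$ is a suffix of some $\gamma\in\Gamma$, and it is $0$ if $\Gamma$ is empty. If $\alpha_t(x)\ge2P$, then $\gamma$ is unique by (F1), and we say that $x$ \emph{follows} $\gamma$ at time $t$. The edge that continues $\gamma$ periodically is then the \emph{predicted edge} for step $t+1$.

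\begin{lemma}\label{ages}
\begin{itemize}
\item[(i)] Always $\alpha_t\le\alpha_{t-1}+1$. If $\alpha_{t-1}\ge2P$, then $\alpha_t=\alpha_{t-1}+1$ when $x_t$ is the predicted edge, and $\alpha_t\le2P$ otherwise.
\item[(ii)] Let $T>2P$, and suppose that $\alpha_t(x)\ne T$ on a left ray. Then for all large $k$, either $\sigma^kx\in\Gamma$, or all ages of $\sigma^kx$ are less than $T$.
\item[(iii)] If $\gamma,\gamma'\in\Gamma$ end at the same vertex and their last $2P$ default labels agree, then $\gamma=\gamma'$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from (F1). By (i), an age above $2P$ drops by exactly one at each step back in time. So a finite age above $T$ is preceded by the age $T$, and an infinite age means that the corresponding shift of $x$ lies in $\Gamma$. This gives (ii). In (iii), the two label sequences are equal by (F1). If $p$ is a common period of $\gamma$ and $\gamma'$, their last $p$ edges form two cycles at the same vertex with the same labels. These cycles coincide.
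\end{proof}

Given a shift-commuting map $\psi:\Gamma\to\Sigma_N$, we fix a \emph{periodic labeling} $\mu_\gamma$ at the terminal vertex of each $\gamma\in\Gamma$. It gives the predicted edge the symbol that continues $\psi(\gamma)$ periodically, and is otherwise arbitrary. While $x$ keeps following the orbit of $\gamma$ under these labelings, the output is a subword of $\psi(\gamma)$, so it has a period $\le P$.

\section{Tangles}\label{sec:tangles}

\begin{prop}\label{nec}
If $Z$ embeds into $\Sigma_N$, then \textup{(D)}, \textup{(P)} and \textup{(T)} hold.
\end{prop}

\begin{proof}
Let $\phi$ be an embedding. It preserves least periods, and the preimages of a point have images with distinct last symbols. This gives (P) and (D). Let $B$ be a tangle, let $(x,x')\in B$, and take $S,S'$ as in Definition \ref{tangle}. Some $z\in S$ and $z'\in S'$ have images with the same last symbol. Then $(z,z')\in B$, and the common suffix of $\phi(z),\phi(z')$ is one symbol longer than that of $\phi(x),\phi(x')$. By repetition and compactness, $B$ contains a pair with equal images. So $B$ meets the diagonal.
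\end{proof}

Let $G$ have out-degrees at most $N$. An \emph{$N$-tangle in $G$} is a non-empty set $B\subseteq V\times V$ such that for each $(v,v')\in B$ there are $U,U'\subseteq V$ with $U\times U'\subseteq B$ and $a(v,U)+a(v',U')>N$. It is \emph{proper} if it misses the diagonal.

\begin{lemma}\label{model}
Suppose that $\Delta(Z)\le N$ and that $Z$ has no $N$-tangle (respectively, no proper $N$-tangle). Then $Z$ is conjugate to a subshift of some $X_G$, where $G$ has out-degrees at most $\Delta(Z)$ and no $N$-tangle (respectively, no proper $N$-tangle). If $Z$ is an edge shift, its own graph will do.
\end{lemma}

\begin{proof}
A tangle $B$ in $G$ gives the tangle $\{(x,x'):(v_0(x),v_0(x'))\in B\}$ in $X_G$, which is proper if $B$ is. This proves the last statement.

In general, let $G_k$ be the graph whose vertices and edges are the words of $Z$ of lengths $k$ and $k+1$. By compactness there is $k_0$ such that $G_k$ has out-degrees at most $\Delta(Z)$ for $k\ge k_0$. Suppose that each such $G_k$ has a tangle $B_k$. Let $B\subseteq Z\times Z$ be the set of limits of pairs $(v_k,v_k')\in B_k$ along subsequences. It is closed and non-empty.

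For each of these pairs there are sets of symbols $L_k,L_k'$ with $\#L_k+\#L_k'>N$, such that appending any symbol of $L_k$ to $v_k$ and any symbol of $L_k'$ to $v_k'$ leads to a pair in $B_k$. Passing to a subsequence on which $L_k$ and $L_k'$ are constant shows that $B$ is a tangle.

Now let each $B_k$ be proper. If a pair in $B_k$ agreed in its last $k_0$ symbols, then $L_k\cup L_k'$ would have at most $N$ elements. So $L_k$ and $L_k'$ would meet, giving a pair in $B_k$ with a longer common suffix. Repeating this would lead to the diagonal. Hence every pair in $B_k$ differs within its last $k_0$ symbols, and $B$ is proper.
\end{proof}

Start with $R_0=\emptyset$ or with $R_0$ the diagonal of $V\times V$. Obtain $R_{j+1}$ by adding to $R_j$ all pairs $(v,v')$ such that
\begin{equation}\label{rank}
a(v,U)+a(v',U')\le N\quad\text{whenever}\quad(U\times U')\cap R_j=\emptyset .
\end{equation}
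The complement of $\bigcup_jR_j$, if non-empty, is a tangle disjoint from $R_0$. Thus $R_m=V\times V$ for some $m$ in each of two cases: $G$ has no tangle and $R_0=\emptyset$, or $G$ has no proper tangle and $R_0$ is the diagonal. The \emph{rank} of a pair is the least $j$ such that it lies in $R_j$.

\begin{lemma}\label{hall}
Let $E,E'$ be finite sets of edges, $L$ a finite set, and $R\subseteq V\times V$. Call $f\in E$ and $f'\in E'$ \emph{related} if their pair of terminal vertices lies in $R$. Suppose that $\#F+\#F'\le\#L$ whenever no edge of $F\subseteq E$ is related to an edge of $F'\subseteq E'$. Then for every injection $\lambda':E'\to L$ there is an injection $\eta:E\to L$ such that $\eta(f)=\lambda'(f')$ only if $f$ and $f'$ are related.
\end{lemma}

\begin{proof}
Allow $f$ every symbol that is not the label of an edge unrelated to $f$. Given a non-empty $F\subseteq E$, let $F'$ consist of the edges related to no edge of $F$. The edges of $F$ are together allowed $\#L-\#F'\ge\#F$ symbols. Apply Hall's theorem.
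\end{proof}

The converse of Lemma \ref{hall} is the pigeonhole principle, so \eqref{rank} is equivalent to the solvability of a bipartite matching problem.

\section{Embedding a subshift without tangles}\label{sec:escape}

In this section $Z\subseteq X_G$ satisfies (P), and $G$ has out-degrees at most $N$ and no $N$-tangle. There are two ideas. First, the encoder can force its output to leave the language of the default labeling. Second, the moment when this happens is visible in the output, and can serve as the time origin of a message.

Let $\mathcal L$ be the set of default labels of finite paths in $G$.

\begin{lemma}\label{escape}
There are $n\ge1$ and labelings $\eta_{w,v}$ at $v$, indexed by words $w$ of length less than $n$, with the following property. Suppose that a path $e_1\cdots e_n$ through the vertices $v_0,\dots,v_n$ and a word $w$ satisfy $w_t=\eta_{w_1\cdots w_{t-1},v_{t-1}}(e_t)$ for $1\le t\le n$. Then $w\notin\mathcal L$.
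\end{lemma}

\begin{proof}
Use ranks with $R_0=\emptyset$. Let $S(w)$ be the set of terminal vertices of paths with default label $w$. If $S(w)=\emptyset$, put $\eta_{w,v}=\lambda_v$. Otherwise choose $v'\in S(w)$ so that $(v,v')$ has the least possible rank $j$. Take $\eta_{w,v}$ from Lemma \ref{hall}, with $\lambda'=\lambda_{v'}$ and $R=R_{j-1}$.

Along a path as in the statement, $\#S$ never increases. If $v'$ has no edge with the next symbol, then $\#S$ decreases. If it has one, then the least rank decreases. So $S$ is empty after $n=rm$ steps.
\end{proof}

We call the use of these labelings an \emph{escape}. A time $t$ is an \emph{alarm} of $y\in\Sigma_N$ if $y_{(t-n,t]}\notin\mathcal L$. So $n$ steps of an escape end in an alarm, and $n$ default steps do not.

\begin{thm}\label{thmC}
Under the assumptions of this section, $Z$ embeds into $\Sigma_N$.
\end{thm}

\begin{proof}
\emph{The code.} Encode the triples in $[n]\times V\times\{1,2\}$ by distinct binary words of a fixed length $\ell$, all beginning with $1$. Put $D=(\ell+1)n$ and $P=2D+2n$. Apply Lemma \ref{markers} with this $P$ to the edges of $G$, obtaining $K$, and put $T=K+10P$. Let $\Gamma$ consist of all points of $Z$ with a period $\le P$. By (P) there is a shift-commuting injection $\psi:\Gamma\to\Sigma_N$.

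A time $s$ is a \emph{start of kind 1} if it is a marker of $x$ and $\alpha_u<T$ for all $u\in[s-P,s]$. It is a \emph{start of kind 2} if $\alpha_s=T$. Step $t$ is \emph{periodic} if $\alpha_{t-1}\ge T+D$. By (M3), a time with age at least $K+P$ is not a marker. Together with (M1) and Lemma \ref{ages}(i), this shows the following for every start $s$. There is no other start in $[s-P,s)$ and no periodic step in $(s-P,s+D]$. If $s$ is of kind 2, then the ages on $[s-9P,s)$ lie in $[K+P,T)$.

After a start $s$ we send a \emph{message}. We begin an escape and stop it at the first alarm $\tau>s$, so that $\tau\le s+n$. In the next $\ell$ blocks of $n$ steps we send the binary word for $(\tau-s,v_s(x),\text{kind of }s)$, using a fresh escape for $1$ and the default labeling for $0$. The $i$-th bit is then $1$ exactly when $\tau+in$ is an alarm. The message ends by time $s+D$. Periodic steps use the periodic labeling, and all other steps use the default labeling.

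The $D+2n$ steps up to a start use the default labeling. Hence $\tau$ is determined by a bounded window of $x$, and we have defined a code $\phi$. Moreover,
\begin{equation}\label{quiet}
\text{there is no alarm in $[s-D-n,\tau)$, and none in $[s-7P,\tau)$ if $s$ is of kind 2.}
\end{equation}

\emph{Reading a message.} Let $\phi(x)=\phi(x')=y$, and let $s\le-D$ be a start of $x$ with first alarm $\tau$. We claim:
\begin{itemize}
\item[($*$)] If $x'$ has no periodic step in $(\tau-n,\tau]$, then $s$ is a start of $x'$ of the same kind, and $v_s(x')=v_s(x)$.
\end{itemize}
Indeed, $\tau$ is an alarm, so some step of $x'$ in $(\tau-n,\tau]$ belongs to a message. The start $s'$ of that message lies in $(s-D-n,\tau)$. By \eqref{quiet}, $\tau$ is the first alarm after $s'$. The two messages therefore carry the same bits, which proves ($*$).

\emph{Injectivity, first case.} Suppose that one of the two points, say $x$, has arbitrarily early starts of kind 2. Let $s\le-D$ be one of them. We check the hypothesis of ($*$). Assume that $u\in(\tau-n,\tau]$ is a periodic step of $x'$.

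If $\alpha_{u-1}(x')\le T+4P$, then $x'$ has a start of kind 2 in $[u-1-4P,u-1-D]$. Its first alarm lies in $[s-7P,\tau)$, against \eqref{quiet}. So $\alpha_{u-1}(x')>T+4P$.

If $x'$ takes the predicted edge at every step in $[u,\tau]$, then $y$ has a period $p\le P$ on $(\tau-2P,\tau]$. This makes $\tau-p$ an alarm, again against \eqref{quiet}. Otherwise the age of $x'$ falls to at most $2P$ during $[u,\tau]$. Then $x'$ has no start in $[\tau-D,\tau+n]$: before the fall the ages exceed $T$, and afterwards they are below $T$ but exceeded $T$ within the last $P$ steps. Nor has $x'$ a periodic step in $(\tau,\tau+n]$. So $\tau+n$ is not an alarm, although the first bit sent by $x$ is $1$. This is a contradiction.

Thus ($*$) applies. Both points have age $T$ at time $s$ and are at the same vertex, and their last $2P$ steps used the default labeling. By Lemma \ref{ages}(iii) they agree on $(s-T,s]$. Given that $\alpha_s=T$, the labeling at any step $t>s$ is determined by the edges in $(s-T,t)$. So $x_t=x'_t$ for all $t>s$. As $s$ can be arbitrarily early, $x=x'$.

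\emph{Injectivity, second case.} Call a point \emph{free} if all its ages are below $T$. If the first case fails, then by Lemma \ref{ages}(ii) and \eqref{ray} we may assume that each of $x,x'$ is free or lies in $\Gamma$.

Suppose both are free. Then there are no periodic steps, and the starts are the markers. By (M4) there are arbitrarily early ones. By ($*$), the two points have the same starts up to time $-D$ and are at the same vertex at each of them. So they use the same labelings and agree on $(-\infty,-D]$, whence $x=x'$.

If both lie in $\Gamma$, then $x=x'$ because $\phi=\psi$ on $\Gamma$. Finally, let $x\in\Gamma$ have period $p\le P$ and let $x'$ be free. Then $\sigma^px'$ is free and has the same image as $x'$. Hence $\sigma^px'=x'$, so $x'\in\Gamma$, which is impossible.
\end{proof}

\section{Embedding with spare symbols}\label{sec:clock}

We now allow tangles that meet the diagonal. Two paths with the same output may then be impossible to separate, and we make them merge instead. This requires both to use suitable labelings at the same times. The times must be readable from the output, so that the two paths agree on them. They must also depend on only a bounded window of the input.

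We achieve this by dividing edges and symbols into classes that the merging labelings respect. The sequence of classes is then common to input and output, and serves as a clock. When the clock becomes periodic, we restart it by moving a whole class of edges onto unused symbols.

\begin{defn}\label{splitting}
A \emph{splitting of width $b$} for $(G,N)$ consists of a chain $R_0\subseteq\dots\subseteq R_m=V\times V$, with $R_0$ the diagonal, and of partitions of the edges into sets $E_i$ and of $[N]$ into sets $L_i$, $i\in I$. The $E_i$ may be empty, and $1\le\#L_i\le b$. With $a_i$ counting only the edges in $E_i$, we require for all $i$ that
\begin{itemize}
\item[(S1)] $a_i(v,V)\le\#L_i$ for every $v$, and
\item[(S2)] $a_i(v,U)+a_i(v',U')\le\#L_i$ whenever $(v,v')\in R_{j+1}\setminus R_j$ and $(U\times U')\cap R_j=\emptyset$.
\end{itemize}
\end{defn}

\begin{thm}\label{thmA}
Suppose that $(G,N)$ has a splitting of width $b$, and that all out-degrees in $G$ are at most $N-b-1$. Then every subshift $Z\subseteq X_G$ satisfying \textup{(P)} embeds into $\Sigma_N$.
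\end{thm}

The proof occupies the rest of this section. The \emph{class} of an edge in $E_i$ or of a symbol in $L_i$ is $i$, and we denote it by $\cl(\cdot)$. By (S1) we may choose default labelings that preserve classes.

\begin{lemma}\label{sync}
There are $n\ge1$ and class-preserving labelings $\lambda_{w,v}$ at $v$, indexed by words $w$ of length less than $n$, with the following property. For each word $w$ of length $n$, all paths $e_1\cdots e_n$ through vertices $v_0,\dots,v_n$ that satisfy $w_t=\lambda_{w_1\cdots w_{t-1},v_{t-1}}(e_t)$ for $1\le t\le n$ have the same terminal vertex.
\end{lemma}

\begin{proof}
We define the labelings by induction on the length of $w$. Let $S(w)$ be the set of terminal vertices of the paths that produce $w$ under the labelings already chosen. For the empty word, $S(w)=V$. If $\#S(w)\ge2$, choose distinct $v,v'\in S(w)$ such that $(v,v')$ has the least possible rank $j$ in the given chain. By (S2) we may apply Lemma \ref{hall} in each class, with $\lambda'=\lambda_{v'}$ and $R=R_{j-1}$, and this defines $\lambda_{w,v}$. In all other cases use the default labeling.

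When a symbol is appended to $w$, the size of $S$ does not increase. It decreases if $v$ or $v'$ has no edge with that symbol, or if their edges end at the same vertex. Otherwise the least rank decreases. So $\#S\le1$ after $n=\max\{1,rm\}$ steps.
\end{proof}

\subsection{The code}

Apply Lemma \ref{markers} to the alphabet $I$ with the parameter $n$, and let $K_0$ be the resulting length. We call these markers \emph{clock markers}. Put $P=K_0+2n$. Apply the lemma again to the edges of $G$ with the parameter $P$, obtaining \emph{input markers} and a length $K_1$. Put
\[
T_1=K_1+22P,\qquad T_2=T_1+10P .
\]
Let $\Gamma$ consist of the points of $Z$ that have a period $\le P$ and whose sequence of classes has a period $\le n$. Let $\psi:\Gamma\to\Sigma_N$ be a shift-commuting map, to be specified at the end.

Step $t$ is \emph{calm} for a sequence of classes $\kappa$ if $\kappa_{[t-P,t)}$ has a period $p\le n$. The \emph{expected class} is then $\kappa_{t-p}$, which does not depend on the choice of $p$. By (M3),
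\begin{equation}\label{calm}
\text{if $t$ is calm for $\kappa$, then $\kappa$ has no clock marker in $[t-n,t-1]$.}
\end{equation}

For a vertex $v$ and a class $j$, the number of symbols outside $L_j$ that $\lambda_v$ does not use is
\[
N-\#L_j-\bigl(a(v,V)-a_j(v,V)\bigr)\ge a_j(v,V)+1 .
\]
Fix an injection $h_{v,j}$ from the edges of class $j$ leaving $v$ into these symbols, and one further such symbol $*_{v,j}$.

Each step $t$ of a point $x\in Z$ is of one of four types. Write $v=v_{t-1}(x)$.
\begin{enumerate}
\item The step is \emph{periodic} if $\alpha_{t-1}>T_2$. It uses the periodic labeling.
\item It is an \emph{entry} if $\alpha_{t-1}=T_2$. It uses $\lambda_v$, except that the predicted edge gets the symbol $*_{v,j}$, where $j$ is the class of that edge.
\item It is a \emph{signal} if all of the following hold: $t-1$ is an input marker or $\alpha_{t-1}=T_1$; we have $\alpha_u<T_1$ for $t-P-1\le u\le t-2$; and $t$ is calm for $\cl(x)$, with expected class $j$, say. It uses $\lambda_v$, except that the edges of class $j$ are labeled by $h_{v,j}$.
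\item Otherwise it is \emph{ordinary}.
\end{enumerate}
Let $\kappa_t=\cl(x_t)$ at ordinary steps. At the other steps let $\kappa_t$ be the class of the symbol just assigned to $x_t$. Then $\kappa_t$ depends on a bounded window of $x$.

It remains to label the ordinary steps. If $\kappa$ has a clock marker $k\in[t-n,t-1]$, which is unique by (M1), use $\lambda_{w,v}$, where $w$ is the output at the times in $(k,t)$. If it has none, use $\lambda_v$. This defines a code $\phi$, and $\cl(\phi(x))=\kappa$. In particular, the output determines the clock markers, the calm steps and the expected classes. From now on these terms refer to $\kappa$.

\begin{lemma}\label{steps}
\begin{itemize}
\item[(i)] Signals and entries are calm, and the class $j$ in their definition is the expected class.
\item[(ii)] If $t$ is a signal, then $\kappa_{(t-2n-3,t]}$ has no period $\le n$.
\item[(iii)] If $\alpha_{t-1}=T_1$, then $t$ is a signal. If $\alpha_{t-1}$ lies in $[K_1+2P,T_1)$ or in $(T_1+P,T_2)$, then $t$ is ordinary and uses the default labeling.
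\end{itemize}
\end{lemma}

\begin{proof}
By (M3), a time with age at least $K_1+P$ is not an input marker. Suppose that $\alpha_{t-1}$ lies in $[K_1+2P,T_1]$ or in $(T_1+P,T_2]$. By Lemma \ref{ages}(i), the $P$ steps before $t$ are then ordinary. On them $\kappa$ is the sequence of classes of a point of $\Gamma$. So $t$ is calm, and the expected class is that of the predicted edge. With \eqref{calm}, this proves (iii). It also proves (i) for entries and for signals with $\alpha_{t-1}=T_1$.

If $t$ is a signal and $t-1$ is an input marker, then the $P$ steps before $t$ are ordinary by (M1) and the condition on ages. This completes (i). At a signal no edge receives a symbol of the expected class, so (ii) follows from (F2).
\end{proof}

\subsection{Points with the same image}

Let $\phi(x)=\phi(x')=y$. We say that $x$ and $x'$ are \emph{joined} at time $t$ if $v_t(x)=v_t(x')$ and one of the following holds: both ages at $t$ are at most $T_2$, or both exceed $T_2$ and the two points follow the same element of $\Gamma$.

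\begin{lemma}\label{stay}
If $x,x'$ are joined at time $t-1<0$, then $x_t=x'_t$ and they are joined at time $t$.
\end{lemma}

\begin{proof}
Let $v$ be the common vertex. If both ages exceed $T_2$, the two points use the same periodic labeling, so $x_t=x_t'$. This edge is predicted for both or for neither, and they stay joined.

Now let both ages be at most $T_2$. If $t$ is not calm, then step $t$ is ordinary for both points, and its labeling is determined by $v$ and $y$. So $x_t=x'_t$, and both ages remain at most $T_2$.

Let $t$ be calm, with expected class $j$. By \eqref{calm} and Lemma \ref{steps}(i), $y_t$ lies in the range of $\lambda_v$, lies in the range of $h_{v,j}$, or equals $*_{v,j}$. These possibilities exclude one another. In the first two, $y_t$ determines the edge, and neither age passes $T_2$. In the third, $t$ is an entry for both points and each takes its predicted edge. By Lemma \ref{steps}(iii), the previous $2P$ steps of both used the default labeling. By Lemma \ref{ages}(iii) they follow the same element of $\Gamma$, and the claim follows.
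\end{proof}

\begin{lemma}\label{join}
Let $k\le-n$ be a clock marker, and suppose that neither point has a periodic step in $(k,k+n]$. Then they are joined at time $k+n$.
\end{lemma}

\begin{proof}
By \eqref{calm} no step in $(k,k+n]$ is calm, so all of them are ordinary for both points. Lemma \ref{sync} gives $v_{k+n}(x)=v_{k+n}(x')$. Both ages are at most $T_2$, because the last step was ordinary.
\end{proof}

\begin{lemma}\label{entry}
If $\alpha_t(x)=T_2$, then $x$ and $x'$ are joined at time $t$.
\end{lemma}

\begin{proof}
Put $s=t+1-10P$. Then $\alpha_{s-1}(x)=T_1$, so $s$ is a signal of $x$, and $x_s$ is the predicted edge. By Lemma \ref{steps}(iii), on $[s-20P,s)$ the output consists of the default labels of a point of $\Gamma$, while $y_s$ is not the default label of $x_s$. Therefore
\begin{itemize}
\item[(1)] $\kappa$ has a period $\le n$ on $[s-20P,s)$, and
\item[(2)] $y$ has no period $\le P$ on $[s-2P,s]$, by (F2).
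\end{itemize}
By Lemma \ref{steps}(ii) and (M2), there is a clock marker $k$ with $s<k$ and $k+n\le s+P$. The point $x$ has no periodic step in $(s,s+P]$. By Lemmas \ref{join} and \ref{stay}, it suffices to show the same for $x'$.

Suppose that $\alpha_{u-1}(x')>T_2$ for some $u\in(s,s+P]$. If $\alpha_{u-1}(x')>T_2+3P$, then every step of $x'$ in $[s-2P,s]$ is periodic and takes the predicted edge. This contradicts (2). Otherwise $\alpha_{s'-1}(x')=T_1$ for some $s'\in(s-13P,s-9P)$. Then $s'$ is a signal of $x'$, and Lemma \ref{steps}(ii) contradicts (1).
\end{proof}

Call a point of $Z$ \emph{free} if all its ages are below $T_2$. The image of a free point does not depend on $\psi$.

\begin{lemma}\label{free}
The code $\phi$ is injective on free points.
\end{lemma}

\begin{proof}
Free points have no periodic steps. By Lemmas \ref{join} and \ref{stay}, it suffices to show that a free point $x$ has arbitrarily early clock markers.

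If it does not, then by (M4) $\kappa$ has a period $\le n$ on a left ray. By Lemma \ref{steps}(ii) there are no signals on this ray. So all steps there are ordinary and calm, and $\kappa=\cl(x)$. By Lemma \ref{steps}(iii), the age is never $T_1$ on a left ray. Being finite, it is below $T_1$ on that ray. Every sufficiently early input marker would now produce a signal, so there are none. By (M4), $x$ has a period $\le P$ on a left ray, and its classes have a period $\le n$ there. Then $\sigma^kx\in\Gamma$ for large $k$, so $x$ is not free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\Gamma'$ be the set of points of $Z\setminus\Gamma$ with a period $\le P$. They are free by (F1). By Lemma \ref{free}, $\phi$ is injective on $\Gamma'$, and so it preserves least periods there. By (P) we can now choose $\psi$ to be injective, with image disjoint from $\phi(\Gamma')$.

Let $\phi(x)=\phi(x')$. If one of the points has age $T_2$ at arbitrarily early times, then $x=x'$ by Lemmas \ref{entry} and \ref{stay}. Otherwise, by Lemma \ref{ages}(ii) and \eqref{ray}, we may assume that each point is free or lies in $\Gamma$. If both are free, Lemma \ref{free} applies. If both lie in $\Gamma$, we use that $\phi=\psi$ there.

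Finally, let $x\in\Gamma$ have period $p\le P$ and let $x'$ be free. Then $\phi(\sigma^px')=\phi(x')$, so $\sigma^px'=x'$ by Lemma \ref{free}. Hence $x'\in\Gamma'$ and $\phi(x')=\psi(x)$, contrary to the choice of $\psi$.
\end{proof}

\section{Splittings and the size of the alphabet}\label{sec:split}

It remains to find splittings of small width. Conditions (S1) and (S2) are linear and homogeneous, and this gives a bound that depends only on the number of vertices.

\begin{lemma}\label{cone}
If $G$ has $r$ vertices, out-degrees at most $N$ and no proper $N$-tangle, then $(G,N)$ has a splitting of width $(r^2+1)!$.
\end{lemma}

\begin{proof}
Take the chain $(R_j)$ of Section \ref{sec:tangles}, starting from the diagonal, and put $d=r^2+1$. Let $\mathcal C\subseteq\mathbb R_{\ge0}^d$ be the cone of pairs $(A',N')$ that satisfy (S1) and (S2), with the $r\times r$ matrix $A'$ in place of $a_i$ and $N'$ in place of $\#L_i$. If $A$ is the adjacency matrix of $G$, then $(A,N)\in\mathcal C$.

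The cone is pointed, and its defining inequalities have coefficients in $\{0,\pm1\}$. By Cramer's rule, each extreme ray contains a non-zero integer vector with entries at most $(d-1)!$. By Carath\'eodory's theorem, $(A,N)=\sum_k\theta_ku_k$ for at most $d$ such vectors $u_k$ and some $\theta_k\ge0$. Split off $\lfloor\theta_k\rfloor$ copies of each $u_k$. The remainder is an integer point of $\mathcal C$ with entries at most $d!$.

So $(A,N)$ is a sum of non-zero integer points $(A_i,N_i)\in\mathcal C$ with $N_i\le d!$, and $N_i\ge1$ by (S1). Partition the edges according to the $A_i$ and the symbols according to the $N_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Proposition \ref{nec}. Assume (P) and (T). Case (c) follows from Lemma \ref{model} and Theorem \ref{thmC}. Case (a) follows from Lemmas \ref{model} and \ref{cone} and Theorem \ref{thmA}.

In case (b), put $N_0=\lfloor N/M\rfloor$. Since $\Delta(Z)=M\Delta(Z')$, we have $1\le\Delta(Z')\le N_0$. A proper $N_0$-tangle $B$ in $Z'$ would give the proper $N$-tangle
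\[
\{((x,z),(x',z')):(x,x')\in B,\ z,z'\in\Sigma_M\}
\]
in $Z$, because $M(N_0+1)>N$. So by Lemma \ref{model} we may assume that $Z'\subseteq X_H$, where $H$ has out-degrees at most $\Delta(Z')$ and no proper $N_0$-tangle.

Form $G$ by replacing each edge of $H$ with $M$ parallel copies, so that $Z\subseteq X_G$. Use the chain $(R_j)$ of $(H,N_0)$. Let the $i$-th class consist of the $i$-th copies and $N_0$ symbols, and let each remaining symbol form a class with no edges. This is a splitting of width $N_0$. The out-degrees of $G$ are at most $\Delta(Z)\le N-N_0-1$, so Theorem \ref{thmA} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
A tangle $B$ in $Z$ gives the proper tangle $\{((x,0),(x',1)):(x,x')\in B\}$ in $Z\times\{0,1\}$. Conversely, a tangle in $Z\times\{0,1\}$ projects to a tangle in $Z$. Now apply Proposition \ref{nec} and Theorem \ref{main}(c).
\end{proof}

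\begin{proof}[Proof of Corollary \ref{alphabet}]
Conditions (D), (P) and (T) remain true when $N$ increases. So the first line follows from Proposition \ref{nec} and Theorem \ref{main}(a).

For the last bound, let $N\ge e_0+2\sqrt{re_0}+2r$. Put $M=\lceil\sqrt{e_0/r}\,\rceil$ and $b=\lfloor e_0/M\rfloor+2r$. For each pair of vertices, distribute the edges from the first to the second as evenly as possible among $M$ classes. Then $a_i(v,U)\le a(v,U)/M+r$. With the chain $(R_j)$ of $(G,e_0)$, conditions (S1) and (S2) therefore hold when each class has $b$ symbols.

There are enough symbols, since $Mb\le e_0+2rM\le N$. The remaining ones form classes with one symbol and no edges. Finally,
\[
N-\Delta(Z)\ge2\sqrt{re_0}+2r\ge b+1 ,
\]
so Theorem \ref{thmA} applies.
\end{proof}

\begin{remark}
For an edge shift, the constructions use only the absence of tangles in the graph, and this is decided by computing the chain $(R_j)$. In case (a), and for a graph with no tangle, we have $h(Z)<\log N$: in the first case $\Delta(Z)<N$, and in the second Lemma \ref{escape} shows that the finite-to-one default labeling is not onto. Condition (P) then reduces to a finite check by the estimates in \cite[pp.~349--351]{LM}. So embeddability is decidable in both cases.
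\end{remark}

\begin{example}\label{ex}
Let $Z$ be the mixing edge shift with adjacency matrix $\left(\begin{smallmatrix}1&3\\3&0\end{smallmatrix}\right)$, whose spectral radius is less than $3.6$. Here $\Delta(Z)=4$, $q_1(Z)=1$ and $q_2(Z)=18$. For $n\ge3$ we have $q_n(Z)\le2\cdot3.6^n\le\frac45\,5^n\le q_n(\Sigma_5)$. So (D) and (P) hold for $N=5$, and $h(Z)<\log5$. But $\{(1,2),(2,1)\}$ is a proper $5$-tangle, since $3+3>5$. Hence $Z$ does not embed into $\Sigma_5$.

For $N=6$ and $R_0=\emptyset$, the pairs $(2,2)$, $(1,1)$ and $(1,2)$ have ranks $1$, $2$ and $3$. So there is no $6$-tangle, and $e(Z)=6$ by Theorem \ref{thmC}.
\end{example}

\begin{remark}
The criterion is also correct at the extreme opposite to Theorem \ref{main}. Suppose that every vertex of $G$ has out-degree exactly $N$, and start from the diagonal. By induction each $R_j$ is an equivalence relation, and \eqref{rank} says that $v$ and $v'$ send equally many edges into each of its classes. The chain $(R_j)$ is then the sequence of amalgamations in Williams' algorithm \cite{W}, \cite[Section 2.1]{Ki}. So $G$ has no proper $N$-tangle exactly when $X_G$ is conjugate to $\Sigma_N$. It remains open whether (D), (P) and (T) suffice for every subshift.
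\end{remark}

\end{document}
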